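\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\us}{\underline{s}}
\newcommand{\os}{\overline{s}}
\newcommand{\uu}{\underline{u}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newenvironment{Hypothesis}[1]{\begin{trivlist}\item[]{\bf Hypothesis #1 }\em}{\end{trivlist}}
\numberwithin{equation}{section}

\title{Spreading speeds from resonances of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine spreading speeds in reaction-diffusion systems whose modes feed each other through positive monomials. The number of modes and the degrees are arbitrary, feedback loops are allowed, and the system need not be cooperative. We give a max-min formula over trees of resonances, which involves only the dispersion relations and the list of monomials. It bounds the speed of each mode from below, and it is the limiting speed for weak coupling. We find a necessary and sufficient condition for it to be exact at all coupling strengths. The formula contains the quadratic resonance speed of Faye, Holzer and Scheel, but also shows that their criterion fails in general. A damped mode emitted by the front can set up a different resonance, whose speed is again independent of the coupling strength and can be larger by an arbitrary factor.
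\end{abstract}

{\noindent\bf Keywords:} invasion fronts; spreading speeds; resonances; anomalous spreading; amplitude equations.

\section{Introduction}

When several modes take part in the invasion of an unstable state, the front can be faster than any one of them. Faye, Holzer and Scheel \cite{FHS} discovered that a quadratic term is enough for this: the product of two steep modes in the leading edge drives a third mode, which then sets the speed. Their model problem is the pair of amplitude equations
\begin{equation}\label{e:amp}
U_t=dU_{xx}+(\alpha-6A^2)U-U^3+2\gamma A^2,\qquad A_t=4A_{xx}+A-3A^3 .
\end{equation}
They defined a quadratic resonance speed $s_{\rm quad}$ from the dispersion relation and proved that $U$ spreads at this speed in an explicit parameter region. They predicted that $s_{\rm quad}$ is selected in general, provided the quadratic coupling is present and no other spreading speed is larger. They also raised two problems: to identify the relevant resonance among those of higher order, and to express the criterion as a global variational problem.

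We solve both problems for systems of real modes with positive couplings, and find that the prediction has to be corrected. The results are as follows.

\paragraph{Resonant speeds of all orders --- criteria.}
The output of one resonance can be the input of the next, so resonances combine into trees. We attach a convex dispersion relation $\Lambda_T$ to each tree $T$, and define the resonant speed of the $i$-th mode by
\[
s_i^*=\sup_{T}\ \inf_{\eta>0}\ \frac{\Lambda_T(\eta)}{\eta},
\]
where $T$ runs over the trees that produce this mode; see Section \ref{s:crit}.

\paragraph{Resonant speeds as invasion speeds --- proofs.}
The $i$-th mode spreads at least at speed $s_i^*$, and its speed tends to $s_i^*$ as the coupling becomes weak (Theorem \ref{t:1}). All speeds equal $s_i^*$ at every coupling strength if and only if the monomials satisfy a simple ordering condition (Theorem \ref{t:2}). This condition holds for all systems without loops, and for many with loops; see Section \ref{s:main}.

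\paragraph{Resonances fed by the front --- counterexamples.}
We exhibit a three-mode system in which a feedback term of arbitrarily small size and arbitrarily high degree makes the speed jump above $s_{\rm quad}$ (Theorem \ref{t:3}). The new speed is still given by the dispersion relation, but the two input modes now have equal \emph{envelope} velocities, where \cite{FHS} requires equal \emph{group} velocities. We also show that any positive feedback $U^q$ in the second equation of \eqref{e:amp} raises the speed strictly above $s_{\rm quad}$; see Section \ref{s:fb}.

\section{Resonant speeds of all orders --- the linear criterion}\label{s:crit}

We recall earlier work in Section \ref{s:rev}, define the speeds in Section \ref{s:def}, and derive the associated decay profiles in Section \ref{s:prof}.

\subsection{Review of anomalous and resonant spreading}\label{s:rev}

Consider modes $e^{\lambda_j(\eta)t-\eta x}$, with envelope velocity $\lambda_j(\eta)/\eta$ and group velocity $\lambda_j'(\eta)$. A single Fisher-KPP equation spreads at the minimal envelope velocity. Linear coupling can increase this speed, as shown for weak two-way coupling in \cite{Fr} and for one-way coupling in \cite{WLL,H1,H2}. Biggins \cite{Bi} found the speed for an arbitrary reducible system of types in branching random walk. Finer asymptotics for linear coupling are obtained in \cite{BM,St}.

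For real modes, the quadratic criterion of \cite[Section 2]{FHS} asks for
\begin{equation}\label{e:fhs}
\eta_1=\eta_2+\eta_3,\qquad \lambda_1(\eta_1)=\lambda_2(\eta_2)+\lambda_3(\eta_3),\qquad \lambda_2'(\eta_2)=\lambda_3'(\eta_3),
\end{equation}
together with a pinching condition, and sets $s_{\rm quad}=\lambda_1(\eta_1)/\eta_1$. Faye and Peltier \cite{FP} extended the theorem of \cite{FHS} to more general couplings and monostable reactions. Both proofs concern two components, one of which is autonomous. The survey \cite{AHS} describes the wider context.

Two ideas below come from this literature. For linear couplings, our trees are chains and the recursion \eqref{e:rec} is that of \cite[Section 2]{Bi}. The description of fronts through exponential decay rates along rays goes back to Freidlin and to the Hamilton-Jacobi method \cite{Fr,BES}. We add the treatment of products and of nonlinear loops, where the speed may or may not depend on the coupling strength.

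\subsection{Resonance trees --- definition of $s_i^*$}\label{s:def}

We study
\begin{equation}\label{e:sys}
\partial_tu_i=d_i\partial_x^2u_i-b_i\partial_xu_i+f_i(u),\qquad x\in\R,\quad i=1,\dots,n,
\end{equation}
with $d_i>0$ and $b_i\in\R$. The $i$-th mode has a growth rate $a_i\neq0$, of either sign. It is fed by the monomials $u^m=u_1^{m_1}\cdots u_n^{m_n}$, where $m$ runs over a finite, possibly empty set $M_i\subset\mathbb{N}_0^n\setminus\{0\}$. Section \ref{s:res} relates these data to $f$. The dispersion relation and its Legendre transform are
\[
\lambda_i(\eta)=d_i\eta^2+b_i\eta+a_i,\qquad
L_i(g)=\sup_{\eta\in\R}\,(g\eta-\lambda_i(\eta))=\frac{(g-b_i)^2}{4d_i}-a_i .
\]
A \emph{tree of type $i$} is either the leaf $(i)$, or a list $T=(i;T_1,\dots,T_r)$ of a root $i$ and finite subtrees $T_k$ of types $j_k$, where $u_{j_1}\cdots u_{j_r}$ is a monomial of $M_i$.

\begin{defi}[resonant spreading speeds]
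For $\eta>0$, set $\Lambda_{(i)}=\lambda_i$. For $T=(i;T_1,\dots,T_r)$, set $\Lambda_T=\max\{\lambda_i,\Sigma_T\}$, where
\begin{equation}\label{e:rec}
\Sigma_T(\eta)=\inf\Big\{\sum_{k}\theta_k\Lambda_{T_k}(\eta_k)\ \Big|\ \eta_k>0,\ 0<\theta_k\le1,\ \sum_k\theta_k\eta_k=\eta\Big\}.
\end{equation}
The speed of $T$ is $s(T)=\inf_{\eta>0}\Lambda_T(\eta)/\eta$. The resonant speed $s_i^*\in[-\infty,\infty)$ is the supremum of $s(T)$ over all trees of type $i$.
\end{defi}

When all $\theta_k=1$, the infimum in \eqref{e:rec} selects equal group velocities, as in \eqref{e:fhs}. Values $\theta_k<1$ account for saturation: a bounded function that lies below an exponential also lies below multiples of its fractional powers. Letting all but one of the $\theta_k$ tend to zero gives
\begin{equation}\label{e:one}
\Sigma_T(\eta)\le\theta\Lambda_{T_k}(\eta/\theta)\qquad\text{for all $k$ and } 0<\theta\le 1.
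\end{equation}

Let $S=\max_i(d_i+|b_i|+|a_i|)$ and $\mu=\min_i|a_i|$. Fix $0<\eta_0<1<N$ such that $\lambda_i(\eta)>S\eta$ for $\eta\ge N$, and such that on $(0,\eta_0]$ we have $\lambda_i(\eta)>S\eta$ if $a_i>0$ and $\lambda_i(\eta)<-S\eta$ if $a_i<0$.

\begin{lem}\label{l:tree}
Let $T$ have type $i$. Then $\Sigma_T$ and $\Lambda_T$ are finite and convex, and $\Lambda_T(1)\le S$. One of the following holds:
\begin{enumerate}
\item[(a)] $|s(T)|\le S$, and $\Lambda_T(\eta)=s(T)\eta$ for some $\eta\in[\eta_0,N]$;
\item[(b)] $s(T)=-\infty$, $a_i<0$, and $\limsup_{\eta\to0}\Lambda_T(\eta)\le-\mu$.
\end{enumerate}
If $a_i<0$ and $T$ is not a leaf, then $s(T)=\min_ks(T_k)$.
\end{lem}

\begin{proof}
We use induction on the size of $T$. The functions $\theta\Lambda_{T_k}(\zeta/\theta)$ are jointly convex and bounded below, so $\Sigma_T$ is finite and convex. The bound at $\eta=1$ follows from \eqref{e:one}. If $a_i>0$, then $\Lambda_T(\eta)/\eta$ is at least $b_i$ everywhere and exceeds $S$ outside $[\eta_0,N]$, which gives (a).

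Let $a_i<0$. A leaf satisfies (b). Otherwise \eqref{e:rec} gives $s(T)\ge\min_ks(T_k)$. Let $T_k$ attain this minimum. If $T_k$ satisfies (b), so does $T$, because $\Sigma_T\le\Lambda_{T_k}$. If $T_k$ satisfies (a), then \eqref{e:one} gives $\Sigma_T(\eta_0)\le s(T_k)\eta_0$. Since $\lambda_i(\eta_0)<-S\eta_0$, we obtain $s(T)=s(T_k)$ and (a) with $\eta=\eta_0$.
\end{proof}

\subsection{Decay profiles along rays}\label{s:prof}

We shall compare $u_i(t,ct)$ with $e^{t\phi_i(c)}$, where
\[
\phi_T(c)=\min\Big\{0,\inf_{0<\eta\le N}(\Lambda_T(\eta)-c\eta)\Big\},\qquad \phi_i=\sup_{T\text{ of type }i}\phi_T .
\]
The function $\phi_i$ is nonincreasing and $N$-Lipschitz. By Lemma \ref{l:tree},
\begin{equation}\label{e:phi}
\phi_i(c)=0\ \ (c\le s_i^*),\qquad \phi_i(c)\le-\min\{\mu,\eta_0(c-s_i^*)\}\ \ (c>s_i^*),\qquad \phi_i(c)\le S-c .
\end{equation}
Production and transport correspond to two inequalities for a family $\psi=(\psi_1,\dots,\psi_n)$:
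\begin{align}
\psi_i&\ge m\cdot\psi &&\text{for }m\in M_i,\tag{M}\\
\psi_i(\tau c+(1-\tau)g)&\ge\min\{0,\ \tau\psi_i(c)-(1-\tau)L_i(g)\}&&\text{for }c,g\in\R,\ 0\le\tau<1.\tag{P}
\end{align}
To gain some room in (P), put $\kappa=4S/\eta_0$ and, for $0\le\e\le\frac12$,
\[
\phi_i^\e(c)=(1-\e)\phi_i(c-\kappa\e),\qquad L_i^\e(g)=(1-\e)\frac{(g-b_i)^2}{4d_i}-a_i-\mu\e .
\]

\begin{lem}\label{l:super}
The family $\phi^\e$ satisfies (M), and it satisfies (P) with $L_i^\e$ in place of $L_i$.
\end{lem}

\begin{proof}
It suffices to prove (M) for $\e=0$. Take $\eta\le N$ and a decomposition as in \eqref{e:rec}. We claim that $\theta_k(\Lambda_{T_k}(\eta_k)-c\eta_k)\ge\phi_{T_k}(c)$. This is clear if $\eta_k\le N$. If $\eta_k>N$, then $q=\Lambda_{T_k}(\eta_k)/\eta_k>S\ge\Lambda_{T_k}(1)$, so $\Lambda_{T_k}(N)\le qN$ by convexity. The left side of the claim is therefore at least $(\theta_k\eta_k/N)(\Lambda_{T_k}(N)-cN)$, and $\theta_k\eta_k\le N$. This proves the claim. Summing gives $\phi_T\ge\sum_k\phi_{T_k}$, and (M) follows by taking suprema.

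For (P), note first that when $a_i>0$ only $\eta\ge\eta_0$ matter in the definition of $\phi_T$. Indeed, if $\eta<\eta_0$ and $\Lambda_T(\eta)-c\eta<0$, then
\[
\Lambda_T(1)-c\le(\Lambda_T(\eta)-c\eta)/\eta\le\Lambda_T(\eta)-c\eta .
\]
Write $\tilde\eta=(1-\e)\eta$ and $\tilde\Lambda=(1-\e)(\Lambda_T(\eta)+\kappa\e\eta)$. Then $(1-\e)\phi_T(c-\kappa\e)=\min\{0,\inf(\tilde\Lambda-c\tilde\eta)\}$. If $a_i<0$ or $\eta\ge\eta_0$, we have
\[
\tilde\Lambda-\Big(\frac{d_i}{1-\e}\tilde\eta^2+b_i\tilde\eta+a_i+\mu\e\Big)\ge\e\big((1-\e)\kappa\eta-a_i-\mu\big)\ge0 .
\]
The quadratic in parentheses has Legendre transform $L_i^\e$, so $\tilde\Lambda-g\tilde\eta\ge-L_i^\e(g)$. Hence
\[
\tilde\Lambda-(\tau c+(1-\tau)g)\tilde\eta\ge\tau(\tilde\Lambda-c\tilde\eta)-(1-\tau)L_i^\e(g).
\]
Now take the infimum over $\eta$ and the supremum over $T$.
\end{proof}

\begin{lem}\label{l:min}
If nonincreasing functions $\psi_i:\R\to(-\infty,0]$ satisfy (M) and (P), then $\psi_i(c)=0$ for $c<s_i^*$.
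\end{lem}

\begin{proof}
Let $\sigma_T$ be defined like $\phi_T$, but with the infimum over all $\eta>0$. It vanishes for $c\le s(T)$, so it suffices to prove $\psi_i\ge\sigma_T$ by induction. Put $\omega(g)=\inf_{\eta>0}(\lambda_i(\eta)-g\eta)=-L_i(\max\{g,b_i\})$. By monotonicity, (P) also holds with $\omega$ in place of $-L_i$. The case $\tau=0$ settles leaves.

For other trees, \eqref{e:rec} gives
\[
\sigma(c):=\inf_{\eta>0}(\Sigma_T(\eta)-c\eta)=\sum_k\sigma_{T_k}(c).
\]
By (M) and induction, $\psi_i\ge\sigma$. Then (P) gives $\psi_i\ge\min\{0,\chi\}$, where
\[
\chi(c)=\sup\{\tau\sigma(c')+(1-\tau)\omega(g)\mid \tau c'+(1-\tau)g=c,\ 0\le\tau\le1\}.
\]
This is the concave envelope of $\max\{\sigma,\omega\}$. It is finite and nonincreasing. By the Fenchel-Moreau theorem, applied to $\Sigma_T$ and $\lambda_i$, we have $\sup_c(\chi(c)+c\eta)=\Lambda_T(\eta)$ for $\eta>0$. Applied to $\chi$, the same theorem gives $\chi(c)=\inf_{\eta>0}(\Lambda_T(\eta)-c\eta)$. Thus $\psi_i\ge\sigma_T$.
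\end{proof}

\section{Systems with monomial coupling --- $s_i^*$ gives the invasion speed}\label{s:main}

We state the main results in Section \ref{s:res} and prove them in Sections \ref{s:p1} and \ref{s:p2}.

\subsection{Resonant spreading speeds --- main theorems}\label{s:res}

Write $h_i(u)=\sum_{m\in M_i}u^m$, and let $p\ge1$ bound the degrees of all monomials.

\begin{Hypothesis}{(H)}
The map $f$ is Lipschitz on $[0,K]^n$, and on this set:
\begin{enumerate}
\item[(H1)] $f_i(u)\le a_iu_i+\gamma h_i(u)$ for some $\gamma>0$;
\item[(H2)] for each $\e>0$ there is $\delta\in(0,1)$ with $f_i(u)\ge(a_i-\e)u_i+\delta h_i(u)$ whenever $u_i\le\delta$.
\end{enumerate}
\end{Hypothesis}

For example, take $f_i=u_iQ_i(u)+\sum_{m\in M_i}\gamma_{im}u^m$, with $\gamma_{im}>0$ and Lipschitz $Q_i\le Q_i(0)=a_i$. Then (H) holds if $Q_i$ depends only on $u_i$ and on those $u_j$ that have a pure power in $M_i$. Indeed, either these $u_j$ are small, or half of the pure power compensates for $u_i(Q_i-a_i)=O(\delta)$. This covers the non-cooperative system \eqref{e:amp}. Another example, with $K=1$ and $a_i^\pm=\max\{\pm a_i,0\}$, is
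\begin{equation}\label{e:model}
f_i(u)=(1-u_i)\big(a_i^+u_i+\gamma h_i(u)\big)-a_i^-u_i .
\end{equation}

We consider \emph{front-like solutions}. These take values in $[0,K]^n$, and each $u_i(0,\cdot)$ is piecewise continuous, vanishes for large $x$, and has a positive lower limit at $-\infty$. The lower and upper speeds are
\[
\us_i=\sup\Big\{c\ \Big|\ \liminf_{t\to\infty}\inf_{x\le ct}u_i(t,x)>0\Big\},\qquad
\os_i=\inf\Big\{c\ \Big|\ \lim_{t\to\infty}\sup_{x\ge ct}u_i(t,x)=0\Big\}.
\]
If they coincide, we say that $u_i$ spreads at this speed.

\begin{thm}\label{t:1}
Let $u$ be a front-like solution of \eqref{e:sys}, with $f$ Lipschitz.
\begin{enumerate}
\item[(i)] If (H2) holds, then $\us_i\ge s_i^*$ for all $i$.
\item[(ii)] If (H1) holds with $\gamma\le\gamma_0$, then $\os_i\le s_i^*+C\gamma^{2/(p+2)}$ for all $i$. The constants $\gamma_0,C>0$ depend only on $K$, $p$ and the data $d_j,b_j,a_j,M_j$.
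\end{enumerate}
\end{thm}

In view of \eqref{e:model}, no larger lower bound can be deduced from the dispersion relations and the monomials alone. The next condition decides whether the strength of the coupling matters.

\begin{Hypothesis}{(O)}
The components can be numbered so that $s_1^*\le\dots\le s_n^*$ and every monomial in $M_i$ has a factor $u_j$ with $j<i$.
\end{Hypothesis}

\begin{thm}\label{t:2}
If (O) holds, then for every $f$ satisfying (H), with any $\gamma$, and every front-like solution, each $u_i$ spreads at speed $s_i^*$. If (O) fails, then for \eqref{e:model}, any front-like initial datum and all sufficiently large $\gamma$, we have $\us_i>s_i^*$ for some $i$.
\end{thm}

By (M) and \eqref{e:phi}, every monomial in $M_i$ has a factor with $s_j^*\le s_i^*$. So (O) holds whenever the relation ``$u_j$ is a factor of a monomial in $M_i$'' has no cycles: order by speed, and break ties along this relation.

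\begin{rmk}
Theorem \ref{t:1} gives the weak coupling limit for any mass-action interaction. Let $f_i=u_iQ_i(u_i)+\gamma F_i(u)$, with $Q_i$ as above and $F_i$ a polynomial vanishing at $0$. Suppose that the terms of $F_i$ without the factor $u_i$ have positive coefficients, and let them form $M_i$. The other terms, of either sign, change $a_i$ in (H1) and (H2) by $O(\gamma)$. Raising all $a_j$ by $\mu\e$ raises $s_i^*$ by at most $\kappa\e$, by Lemma \ref{l:min} applied to $\psi=\phi^\e$. Hence $\us_i,\os_i\to s_i^*$ as $\gamma\to0$, for front-like solutions with a common bound $K$.
\end{rmk}

\subsection{Proof of Theorem \ref{t:1}}\label{s:p1}

\paragraph{Sub-solutions.}
Assume (H2), and let $\uu_i(t,x)=\inf_{y\le x}u_i(t,y)$. Since $f$ is bounded, $f_i\ge-Cu_i+\delta h_i(u)$ on all of $[0,K]^n$, for some $C,\delta>0$. Duhamel's formula then shows that $\uu_i>0$ for $t>0$, and that
\begin{equation}\label{e:source}
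\uu_i(t+1,x)\ge C^{-1}\inf_{t\le t'\le t+1}\uu(t',x)^m\qquad(m\in M_i).
\end{equation}

Next fix $g\in\R$ and $\e>0$. Take $\delta$ from (H2), and $R$ with $d_i(\pi/2R)^2=\e$. Write $\ell=L_i(g)+2\e$. For $t'\ge t$ and $\xi=y-x-g(t'-t)\in[-R,R]$, the function
\[
z(t',y)=Z\,e^{-\ell(t'-t)}e^{-(g-b_i)\xi/2d_i}\cos(\pi\xi/2R)
\]
solves $z_{t'}=d_iz_{yy}-b_iz_y+(a_i-\e)z$ and vanishes at $\xi=\pm R$. Given $H>0$, choose
\[
Z=\delta e^{-|g-b_i|R/2d_i}\min\{1,\ \uu_i(t,x+R),\ e^{\ell H}\}.
\]
Then $z\le u_i$ at time $t$, and $z\le\delta$ up to time $t+H$. Wherever $u_i<z$, (H2) makes $u_i$ a super-solution of the equation for $z$. The maximum principle gives $u_i\ge z$. Evaluating at $\xi=0$, for $x$ and all points to its left, we find
\begin{equation}\label{e:prop}
\uu_i(t+H,x+gH)\ge C^{-1}\min\big\{1,\ e^{-(L_i(g)+2\e)H}\,\uu_i(t,x+R)\big\},
\end{equation}
with $C$ independent of $t$, $H$ and $x$.

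\paragraph{The lower bound.}
Define the nonincreasing functions
\[
\psi_i(c)=\lim_{c'\downarrow c}\ \liminf_{t\to\infty}\ t^{-1}\log\uu_i(t,c't)\le0 .
\]
The limit in $c'$ makes them insensitive to bounded shifts in $t$ and $x$. Apply \eqref{e:prop} between the times $1$ and $t$, and let $\e\to0$. This gives (P) for $\tau=0$, so $\psi_i$ is finite. Applying it between the times $\tau t$ and $t$ gives (P) for $0<\tau<1$. Inequality \eqref{e:source} gives (M). By Lemma \ref{l:min}, $\uu_i(t,c't)\ge e^{-o(t)}$ for all $c'<s_i^*$.

Suppose $a_i>0$, and let $c<c'<s_i^*$. Choose $\tau<1$ with $\tau c'+(1-\tau)b_i>c$. Apply \eqref{e:prop} between $\tau t$ and $t$, with $g=b_i$, $\e=a_i/4$ and $x=c'\tau t-R$. For large $t$ we obtain
\[
\uu_i(t,ct)\ge C^{-1}\min\{1,e^{a_i(1-\tau)t/2-o(t)}\}=C^{-1}.
\]
Hence $\us_i\ge s_i^*$. If $a_i<0$, then \eqref{e:source} gives $\us_i\ge\min\{\us_j\mid m_j>0\}$ for each $m\in M_i$. By induction and the last statement of Lemma \ref{l:tree}, $\us_i\ge s(T)$ for every tree of type $i$. This proves (i).

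\paragraph{Super-solutions.}
We allow a different $\e$ for each component, as will be needed for Theorem \ref{t:2}.

\begin{lem}\label{l:up}
Assume (H1). Let $\e_i\in(0,\frac12]$, $\e_*=\min_i\e_i$, and $D,t_0>0$. Put
\[
\Phi_i(t,x)=t\,\phi_i^{\e_i}(x/t),\qquad B=\e_*^{-1/2}\Big(2K+\frac{D}{\mu\e_*}\Big),\qquad \bar u_i=\min\{K,Be^{\Phi_i}\}.
\]
Suppose that $\gamma h_i(\bar u)\le De^{\Phi_i}$ for $t\ge t_0$, and that a space-time translate of $u$ satisfies $u_i(t_0,\cdot)\le2Ke^{\Phi_i(t_0,\cdot)}$, for all $i$. Then $\os_i\le s_i^*+\kappa\e_i$ for all $i$.
\end{lem}

\begin{proof}
The heat kernel of the $i$-th mode is $G_i(H,x)=(4\pi d_iH)^{-1/2}e^{-HL_i(x/H)}$. Suppose $\Phi_i(t,x)<0$. For $t_0\le t'<t$ and $H=t-t'$, Lemma \ref{l:super} gives
\[
\Phi_i(t',y)-HL_i^{\e_i}\Big(\frac{x-y}{H}\Big)\le\Phi_i(t,x)\qquad\text{for all }y .
\]
Since $L_i(g)-L_i^{\e_i}(g)=\e_i(g-b_i)^2/4d_i+\mu\e_i$, a Gaussian integral yields
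\[
\big(G_i(H)*e^{\Phi_i(t')}\big)(x)\le\e_i^{-1/2}e^{-\mu\e_iH}e^{\Phi_i(t,x)} .
\]
Define
\[
\mathcal T_i[v](t)=G_i(t-t_0)*u_i(t_0)+\gamma\int_{t_0}^tG_i(t-t')*h_i(v(t'))\,dt' .
\]
The assumptions give $\mathcal T_i[\bar u]\le Be^{\Phi_i}$ where $\Phi_i<0$. Where $\Phi_i=0$, we have $\bar u_i=K$. So $\min\{K,\mathcal T_i[\bar u]\}\le\bar u_i$ everywhere, while $u_i\le\min\{K,\mathcal T_i[u]\}$ by (H1).

The $h_i$ are nondecreasing and Lipschitz on $[0,K]^n$. Therefore $E(t)=\max_i\sup_x(u_i-\bar u_i)_+$ satisfies $E(t)\le C\int_{t_0}^tE$ on bounded time intervals. Thus $E\equiv0$, and \eqref{e:phi} gives the conclusion.
\end{proof}

\paragraph{Completing the proof.}
Take all $\e_i=\e$ and $D=\mu\e K$, so that $B=3K\e^{-1/2}$. By (M),
\[
h_i(\bar u)\le|M_i|\max\{1,B\}^pe^{\Phi_i}.
\]
The first assumption of Lemma \ref{l:up} therefore holds if $C\gamma\le\e^{1+p/2}$. Translate $u$ so that its initial time is $t_0$ and its initial data vanish for $x\ge0$. For $x\le0$ we have $\Phi_i(t_0,x)\ge t_0\phi_i(0)$, so the second assumption holds for small $t_0$. The choice $\e=(C\gamma)^{2/(p+2)}$ proves (ii). \qed

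\subsection{Proof of Theorem \ref{t:2}}\label{s:p2}

\paragraph{A strict super-solution.}
Assume (O) and fix $\e\in(0,\frac12]$. We claim that there are $\e_1,\dots,\e_n\in(0,\e)$ and $\rho>0$ such that
\begin{equation}\label{e:strict}
\sum_lm_l\phi_l^{\e_l}(c)\le\phi_i^{\e_i}(c)-\rho\qquad\text{for }m\in M_i\text{ and }c>s_i^*+\kappa\e_i .
\end{equation}
Write $\langle c\rangle=1+\max\{c,0\}$. Since the $\phi_l$ are nonincreasing and Lipschitz, there is $C_0$ with
\[
0\le\phi_l^\e-\phi_l^{\e'}\le C_0(\e-\e')\langle c\rangle\qquad\text{for }0<\e'<\e .
\]
Once $\e_j<\e$ has been chosen, put $\e_j'=(\e_j+\e)/2$. By monotonicity and \eqref{e:phi}, there is $\rho_j>0$ with
\[
\phi_j^\e(c)-\phi_j^{\e_j}(c)\ge(\e-\e_j)|\phi_j(c-\kappa\e_j)|\ge\rho_j\langle c\rangle\qquad\text{for }c>s_j^*+\kappa\e_j' .
\]
Choose the $\e_i<\e$ successively, so that $\e_i\ge\e_j'$ and $C_0(\e-\e_i)\le\rho_j/2$ for all $j<i$. A monomial $m\in M_i$ has a factor $u_j$ with $j<i$, and $s_j^*\le s_i^*$. For $c>s_i^*+\kappa\e_i$ it follows that
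\[
\sum_lm_l\phi_l^{\e_l}\le m\cdot\phi^\e-\rho_j\langle c\rangle\le\phi_i^\e-\rho_j\langle c\rangle\le\phi_i^{\e_i}-\rho_j/2 .
\]
This proves \eqref{e:strict}.

\paragraph{Sufficiency of (O).}
We apply Lemma \ref{l:up} with these $\e_i$ and with $D=1+\gamma\max_ih_i(K,\dots,K)$. The inequality $\gamma h_i(\bar u)\le De^{\Phi_i}$ is immediate where $\Phi_i=0$. Where $\Phi_i<0$, \eqref{e:strict} gives
\[
h_i(\bar u)\le|M_i|\max\{1,B\}^pe^{-\rho t}e^{\Phi_i},
\]
so the inequality holds for $t\ge t_0$ if $t_0$ is large. Fix such a $t_0$.

It remains to find $t_1,x_1$ with $u_i(t_1,x+x_1)\le2Ke^{\Phi_i(t_0,x)}$. We have $\Phi_i(t_0,x)\ge t_0\phi_i(0)-N\max\{x,0\}$. Consider first $x\le-St_0$. If $s_i^*>-\infty$, then $\Phi_i(t_0,x)=0$ there and nothing is needed. If $s_i^*=-\infty$, then $a_i<0$, and each monomial in $M_i$ has a factor $u_j$ with $j<i$ and $s_j^*=-\infty$. By (H1) and induction on $i$, these components tend to zero uniformly in $x$. So the bound holds for $x\le-St_0$ and all $x_1$, once $t_1$ is large.

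Finally, $f_i\le C\sum_ju_j$ implies $u_i(t,x)\le Ce^{Ct-Nx}$. Taking $x_1$ large gives the bound for $x\ge-St_0$. Hence $\os_i\le s_i^*+\kappa\e$. Since $\e$ was arbitrary, Theorem \ref{t:1}(i) completes this part.

\paragraph{Necessity of (O).}
Try to number the components in order of increasing speed, admitting a component only when each of its monomials has a factor already numbered. If (O) fails, this process stops at some speed $s$. Let $J\ne\emptyset$ be the set of unnumbered components of speed $s$, and let $F=\{j\mid s_j^*>s\}$. Each $i\in J$ has a monomial with all factors in $J\cup F$. Pick a finite $c>s$ with $c<s_j^*$ for all $j\in F$.

The system \eqref{e:model} is cooperative on $[0,1]^n$, and its solutions increase with $\gamma$. Apply Theorem \ref{t:1}(i) with $\gamma=1$. We obtain $t_0>0$ and $\delta\in(0,\frac12)$ such that, for all $\gamma\ge1$,
\[
u_j(t,x)\ge\delta\quad(j\in F,\ t\ge t_0,\ x\le ct),\qquad u_i(t_0,x)\ge\delta\quad(i\in J,\ x\le ct_0).
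\]
Let $W\in C^2(\R)$ be nonincreasing, with $W=\delta$ for $\xi\le-1$, $W=|\xi|^3$ just left of $0$, and $W=0$ for $\xi\ge0$. For large $\gamma$,
\[
d_iW''+(c-b_i)W'-|a_i|W+\tfrac\gamma2W^p\ge0 .
\]
Indeed, the first term dominates just left of $0$, and the last term dominates further left. Thus $u_i=W(x-ct)$, $i\in J$, is a sub-solution of the equations indexed by $J$, with the other components regarded as given coefficients. Hence $\us_i\ge c>s_i^*$ for $i\in J$. \qed

\section{Feedback from the front --- speeds beyond $s_{\rm quad}$}\label{s:fb}

We now evaluate the formula in two systems without drift. Let $\eta_i^-(s)\le\eta_i^+(s)$ be the roots of $\lambda_i(\eta)=s\eta$, that is, the weak and strong decay rates at speed $s$. The strong mode has group velocity
\[
g_i(s)=\lambda_i'(\eta_i^+)=s+\sqrt{s^2-4a_id_i},\qquad\text{and}\quad L_i(g_i)=\eta_i^+(g_i-s).
\]

\begin{lem}\label{l:test}
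(i) If $\eta\in(0,\infty)^n$ satisfies $\lambda_i(\eta_i)\le s\eta_i$ and $\eta_i\le m\cdot\eta$ for all $i$ and $m\in M_i$, then $s_i^*\le s$ for all $i$.

(ii) If $a_i>0$ and $s=s_i^*$, then $\phi_i(c)\le-\eta_i^-(s)(c-s)$ for $c\ge s$.
\end{lem}

\begin{proof}
For (i), take all $\theta_k=\eta_i/(m\cdot\eta)$ in \eqref{e:rec}. Induction gives $\Lambda_T(\eta_i)\le s\eta_i$ for every tree of type $i$. For (ii), the exponent $\eta$ in Lemma \ref{l:tree}(a) satisfies $\lambda_i(\eta)\le\Lambda_T(\eta)\le s\eta$. So $\eta\ge\eta_i^-(s)$ and $\phi_T(c)\le-\eta(c-s)$.
\end{proof}

\subsection{Triad resonance --- envelope versus group velocities}

Consider, with values in $[0,1]^3$,
\begin{equation}\label{e:triad}
\begin{aligned}
u_t&=d_1u_{xx}+(1-u)(a_1u+\gamma vw),\\
v_t&=d_2v_{xx}+a_2v(1-v),\\
w_t&=d_3w_{xx}+a_3w+\beta(1-w)u^q .
\end{aligned}
\end{equation}
Here $\gamma>0$, $\beta\ge0$, $q\ge1$ is an integer, and $a_3<0<a_2d_2<a_1d_1$. So $w$ is damped, and the largest single-mode speed is $s_{\rm lin}=2\sqrt{a_1d_1}$. Minimizing $\lambda_2(\eta_2)+\lambda_3(\eta_3)$ over $\eta_2+\eta_3=\eta$ gives
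\[
\lambda_{23}(\eta)=\frac{d_2d_3}{d_2+d_3}\eta^2+a_2+a_3 .
\]
The minimum is attained only at equal group velocities. Define $\eta_{23}^+$ and $g_{23}$ from $\lambda_{23}$ as above, and set
\begin{align*}
s_0&=\min\{s\ge s_{\rm lin}\mid\eta_1^-(s)\le\eta_{23}^+(s)\},\\
s_{\rm fb}&=\min\{s\ge s_{\rm lin}\mid\eta_1^-(s)\le\eta_2^+(s)+\eta_3^+(s)\}.
\end{align*}
In both inequalities the left side decreases to $0$ and the right side increases with $s$. When $s_0>s_{\rm lin}$, equality holds in the first one. This is \eqref{e:fhs}, so $s_0=s_{\rm quad}$.

\begin{thm}\label{t:3}
For front-like solutions of \eqref{e:triad}, the component $u$ spreads at speed $s_0$ if $\beta=0$, and at speed $s_{\rm fb}$ for every $\beta>0$. Neither speed depends on $\gamma$ or $q$. If $s_{\rm fb}>s_{\rm lin}$, then $s_{\rm fb}>s_0$. The ratio $s_{\rm fb}/s_0$ is unbounded over the admissible parameters.
\end{thm}

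For $q\ge3$, the systems with $\beta=0$ and $\beta>0$ have the same dispersion relation and the same quadratic terms. The criterion of \cite{FHS} therefore predicts the same speed for both, and it fails for the second whenever $s_{\rm fb}>s_{\rm lin}$. Since $q$ is arbitrary, the same is true of any criterion based on a Taylor polynomial of fixed order at the origin. For a concrete case, take $(d_1,d_2,d_3)=(1,6,60)$ and $(a_1,a_2,a_3)=(64,6,-40)$. Then
\[
s_{\rm lin}=16,\qquad s_{\rm quad}=86/\sqrt{22}\approx18.3,\qquad s_{\rm fb}=20 .
\]
The resonances are $\eta_1^-=\eta_{23}^+=\sqrt{22}$ at $s_{\rm quad}$, and $(\eta_1^-,\eta_2^+,\eta_3^+)=(4,3,1)$ at $s_{\rm fb}$.

The mechanism is visible in the proof. The front of $u$ emits $w$, with the decay rate that is stationary in the frame of the front. This tail meets $v$ far ahead, on the ray $x=g_2t$, and the product feeds $u$.

\begin{proof}
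Hypothesis (H) holds with $K=1$, and $s_2^*=2\sqrt{a_2d_2}<s_{\rm lin}\le s_1^*$.

\emph{The case $\beta>0$.} At $s=s_{\rm fb}$, the vector $(\eta_1^-,\eta_2^+,\min\{\eta_3^+,\eta_1^-\})$ satisfies the assumptions of Lemma \ref{l:test}(i). Here we use that $\lambda_3(\eta)\le s\eta$ on $(0,\eta_3^+]$. So $s_1^*,s_3^*\le s_{\rm fb}$.

Conversely, let $s=s_1^*$. By (M), $\phi_3(s)\ge q\phi_1(s)=0$, so $s_3^*\ge s$. We have $s<g_2<g_3$, because $a_3d_3<a_2d_2<s^2/4$. Write $g_2=\tau s+(1-\tau)g_3$. Then (P) gives
\[
\phi_3(g_2)\ge-(1-\tau)L_3(g_3)=-\eta_3^+(g_2-s),\qquad \phi_2(g_2)\ge-L_2(g_2)=-\eta_2^+(g_2-s).
\]
By (M) and Lemma \ref{l:test}(ii),
\[
-\eta_1^-(g_2-s)\ge\phi_1(g_2)\ge-(\eta_2^++\eta_3^+)(g_2-s).
\]
Hence $s\ge s_{\rm fb}$, and $s_1^*=s_3^*=s_{\rm fb}$. The order $v,u,w$ satisfies (O), so Theorem \ref{t:2} applies.

\emph{The case $\beta=0$.} There are no cycles, so (O) holds. The only tree other than the leaves is $T=(1;(2),(3))$, and $\Sigma_T(\eta)\le\theta\lambda_{23}(\eta/\theta)$ for $0<\theta\le1$. At $s=s_0$, the choice $\theta=\eta_1^-/\eta_{23}^+$ gives $\Lambda_T(\eta_1^-)\le s\eta_1^-$. So $s_1^*\le s_0$.

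Conversely, let $s=s_1^*$ and $g=g_{23}(s)>s$. Both $L_2(g)$ and $L_3(g)$ are positive, and $L_2+L_3$ is the Legendre transform of $\lambda_{23}$. By (M) and (P),
\[
\phi_1(g)\ge-L_2(g)-L_3(g)=-\eta_{23}^+(g-s).
\]
Lemma \ref{l:test}(ii) gives $s\ge s_0$.

\emph{Comparison of the speeds.} Let $s=s_{\rm fb}>s_{\rm lin}$, so that $\eta_1^-=\eta_2^++\eta_3^+$. Since $g_2\ne g_3$,
\[
\lambda_{23}(\eta_1^-)<\lambda_2(\eta_2^+)+\lambda_3(\eta_3^+)=s\eta_1^- .
\]
Thus $\eta_1^-<\eta_{23}^+$ at this speed, and $s_0<s$ by continuity.

Finally take $d_1=2/k$, $a_1=k$, $d_2=a_2=1$ and $d_3=-a_3=k^2$, with $k\ge2$. At $s_{\rm lin}=2\sqrt2$ we have $\eta_1^-=k/\sqrt2\le\sqrt{k^2-1}\le\eta_{23}^+$, so $s_0=2\sqrt2$. For $s\ge s_{\rm lin}$ we have $\eta_1^-\ge k/s$, $\eta_2^+\le s$ and $\eta_3^+\le1+s/k^2\le s$. Hence $s_{\rm fb}\ge\sqrt{k/2}$.
\end{proof}

\subsection{Amplitude equations with $2:1$ resonance --- a closed loop}

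We return to \eqref{e:amp}, with $d,\alpha,\gamma>0$, and replace the second equation by
\begin{equation}\label{e:A}
A_t=4A_{xx}+A-3A^3+\beta U^q,\qquad \beta\ge0,\quad q\in\{2,3,\dots\}.
\end{equation}
Nonnegative solutions are bounded, since $U\le\max\{\sqrt\alpha,\gamma/3,\sup U(0,\cdot)\}$. The parameter region and the speed of \cite[Theorem 1]{FHS} are
\[
\mathrm P=\{d<2,\ \alpha>4-d,\ \alpha(d-1)<d\},\qquad s_{\rm quad}=d\eta_*+\frac{\alpha}{\eta_*},\quad\eta_*=\sqrt{\frac{\alpha-2}{2-d}} .
\]

\begin{prop}\label{p:amp}
Fix front-like initial data.
\begin{enumerate}
\item[(i)] If $\beta=0$, then $U$ spreads at speed $s_{\rm quad}$ for $(d,\alpha)\in\mathrm P$, and at speed $\max\{4,2\sqrt{d\alpha}\}$ otherwise.
\item[(ii)] If $(d,\alpha)\in\mathrm P$, then $\us_U>s_{\rm quad}$ for every $\beta>0$, and $\os_U\to s_{\rm quad}$ as $\beta\to0$.
\end{enumerate}
\end{prop}

Part (i) recovers the speed of \cite{FHS}, together with the complementary case suggested there; compare \cite{FP}. Part (ii) shows that when (O) fails, the speed can exceed $s_i^*$ even for arbitrarily weak coupling.

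\begin{proof}
(i) There are no cycles. For the only tree other than the leaves, convexity and symmetry give $\Sigma_T(\eta)=\inf_{0<\theta\le1}(2\eta^2/\theta+2\theta)$. So $\Sigma_T(\eta)/\eta$ equals $4$ for $\eta\le1$ and $2\eta+2/\eta$ for $\eta\ge1$. We minimize the maximum of this function and $d\eta+\alpha/\eta$. The minimum is $\max\{4,2\sqrt{d\alpha}\}$, unless the two graphs cross in $(1,\sqrt{\alpha/d})$. They cross there exactly when $(d,\alpha)\in\mathrm P$, and then they do so at $\eta_*$.

(ii) Let $s=s_{\rm quad}$ and $\eta=\eta_*$. Then $\eta=\eta_U^-<\eta_U^+$ and $\eta/2=\eta_A^+>\eta_A^-$. Lemma \ref{l:test}(i) with the vector $(\eta,\eta/2)$ gives $s_U^*\le s$. The pair $(\beta^{1/(q+1)}U,A)$ satisfies (H1) with a coupling constant of order $\beta^{1/(q+1)}$. Theorem \ref{t:1}(ii) therefore gives $\limsup_{\beta\to0}\os_U\le s$.

For the strict lower bound, put $\mathcal L_U=d\partial_\xi^2+s\partial_\xi+\alpha$ and $\mathcal L_A=4\partial_\xi^2+s\partial_\xi+1$. We construct small functions $\underline U,\underline A\ge0$, constant near $-\infty$ and zero near $+\infty$, such that
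\begin{equation}\label{e:sub}
\mathcal L_U\underline U-\underline U^3+\gamma\underline A^2>0,\qquad\mathcal L_A\underline A-3\underline A^3+\beta\underline U^q>0,
\end{equation}
uniformly on their respective supports.

Fix $\zeta$ with $\eta<\zeta<\min\{3\eta,\eta_U^+\}$. For small $\delta$ and large $R$, let
\[
Y(\xi)=\delta\big[(1-\xi/R)e^{-\eta\xi}-e^{-\zeta\xi}\big].
\]
This function is positive between $0$ and a first zero in $(0,R)$. On that interval, $\delta$ being small,
\[
\mathcal L_UY-Y^3\ge\tfrac12\delta\,(s\zeta-\lambda_U(\zeta))\,e^{-\zeta\xi}-\frac{\delta s}{R}e^{-\eta\xi},
\]
and $s\zeta-\lambda_U(\zeta)>0$. Let $\underline U$ equal $Y$ from its maximum point to this zero. Extend it by a constant on the left and by $0$ on the right. The constant is below $\sqrt\alpha$, and it is at least some $\delta_1>0$ independent of large $R$.

For $\xi\ge0$, up to the first zero, let
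\[
\underline A=\delta'\big[e^{-\eta\xi/2}+e^{-\eta\xi}-\varsigma e^{-\eta_A^-\xi}\big],
\]
and let $\underline A=0$ beyond it. Here $\varsigma\in(0,\frac12)$ is so small that $\underline A\ge\frac12\delta'e^{-\eta\xi/2}$ on $[0,R]$. We have $\mathcal L_A\underline A=\delta'(\lambda_A(\eta)-s\eta)e^{-\eta\xi}$ with $\lambda_A(\eta)>s\eta$, and this exceeds $3\underline A^3$ for small $\delta'$. Extend $\underline A$ to $\xi<0$ as a positive $C^2$ function, constant for $\xi\le-1$, with $C^2$-norm $O(\delta')$. There the term $\beta\underline U^q\ge\beta\delta_1^q$ dominates if $\delta'$ is small, independently of $R$. Finally choose $R$ so large that $\gamma\delta'^2/4\ge\delta s/R$. This gives \eqref{e:sub}.

The derivatives $\underline U'$ and $\underline A'$ are bounded and compactly supported, so \eqref{e:sub} persists when $s$ is replaced by some $s'>s$. The corners at the ends of the supports are convex. For small $\delta$ and $\delta'$, a translate of $(\underline U,\underline A)$ lies below the initial data, and $\underline U\le\gamma/6$. Wherever $U\le\gamma/6$, we have $U_t\ge dU_{xx}+\alpha U-U^3+\gamma A^2$. This inequality and \eqref{e:A} form a cooperative system. So the solution stays above the translate moving at speed $s'$, and $\us_U\ge s'$.
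\end{proof}

\section{Discussion}

The speeds $s_i^*$ collect resonances of all orders in a single variational formula. The examples show three regimes. Without loops, the formula is exact, and for one quadratic interaction in the leading edge it gives the criterion of \cite{FHS}. If there are loops but (O) holds, as in \eqref{e:triad}, it remains exact. The front can then take part in the resonance as a source, so that terms of any degree matter through their presence alone. If (O) fails, the formula gives the weak coupling limit, and the speed can depend on the coupling strength.

Proposition \ref{p:amp}(ii) does not conflict with the simulations in \cite{FHS}. The amplitude equations there are symmetric under $A\mapsto-A$, which excludes the term $\beta U^q$. The proposition shows that this symmetry is essential for $s_{\rm quad}$ to be the exact speed.

Our results have three limitations. First, the modes are real and the sources are positive. Oscillatory modes and cancellations between sources are not treated, so the Swift-Hohenberg and neural field examples of \cite{FHS} are not covered. Second, competition from a component that does not also act as a source is covered only in the weak coupling limit, and the same is true of growth enhancement in the wake when (O) fails. In particular, we do not determine the exact speed for the bidirectional amplitude equations of \cite{FHS}. Third, we locate the fronts only up to $o(t)$. It would be interesting to know whether the front of Theorem \ref{t:3} converges to a traveling wave, given that it is driven by what it emitted at an earlier time.

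\end{document}
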